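\documentclass[twocolumn,superscriptaddress]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Reading the solar neutrino history from track directions in Paleo Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paleo detectors could follow the $^8$B solar neutrino flux over the last gigayear by comparing track counts in minerals of different ages. We show that one rock sample is enough if the axes of the tracks are also recorded. Solar neutrino tracks keep a quadrupole anisotropy about the Earth's spin axis, and plate motion moves this axis through the rock along a path dated by paleomagnetism. For a circular path, we prove that a single ratio of angular moments fixes both the growth rate of the flux and the age of the track record. The efficiency, the relation between track length and energy, and all isotropic backgrounds cancel in this ratio. For a benchmark path, an analytic estimate of the anisotropy, and a 5 nm readout, we forecast that 0.1 kg of mineral measures the predicted growth rate of $0.82\,{\rm Gyr}^{-1}$ to $0.10$--$0.13\,{\rm Gyr}^{-1}$. Comparing counts in five samples gives $0.32$ ($0.16$) Gyr$^{-1}$ with 10\% (5\%) ages, even when their backgrounds and relative efficiencies are known exactly. Five oriented samples would reach about $0.05\,{\rm Gyr}^{-1}$.
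\end{abstract}

\maketitle

\section{Introduction}

The core of the Sun grows hotter as it turns hydrogen into helium. In the Solar Standard Model (SSM) this raises the luminosity slowly and the $^8$B neutrino flux quickly, with a doubling time of about 0.85 Gyr \cite{Haxton}. A terrestrial record of the rise would test stellar evolution directly, and would bear on the history of the Earth's climate. Haxton suggested a geochemical search for such a record in 1990 \cite{Haxton}.

Paleo detectors are ancient minerals that retain the damage tracks of nuclear recoils \cite{Baum20,Drukier}. Tapia-Arellano and Horiuchi \cite{TH} showed that $^8$B neutrinos would leave about $10^6$ tracks of length 15--30 nm in 0.1 kg of gigayear-old sinjarite. They proposed to obtain the flux history from a series of samples of different ages. Their analysis takes the detector response as known, needs the normalization of the neutron background, and requires a uranium concentration below a few times 0.01 parts per billion (ppb).

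Later work has refined the counting approach. Spectral fits can determine the normalizations of backgrounds whose shapes are known \cite{Baum21a}, and a likelihood for a series of samples with 5\% age errors was given in Ref.~\cite{Baum21b}. Transport simulations show that track length is not a unique function of recoil energy \cite{Fung}, and vacancy counts have been added as a second observable \cite{Hedges}. In all of these methods a sample records only the time integral of the flux, multiplied by an efficiency. The time dependence must come from a comparison of separately calibrated measurements.

Track directions have been studied for dark matter. Snowden-Ifft and Westphal \cite{SIW} averaged the dark matter wind over the Earth's rotation and over paleomagnetic plate histories. They found a residual asymmetry of about 1\% in mica, and separated it into a response factor and a history factor. Their calculation was recently revisited \cite{Hirose}. O'Hare, Kavanagh and Green \cite{OKG} showed that solar neutrino recoils remain anisotropic in a laboratory detector that integrates over time. We build on both ideas.

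In this paper, we use plate motion as a clock. Tracks formed at different epochs are aligned about different axes in the rock, so the angular distribution of one sample contains the time dependence of the flux. We solve this inverse problem in a form that needs no calibration of the response, and compute the precision of the solution. To our knowledge this has not been done before. The cancellations and uniqueness results are exact under the assumptions of Section III. The numerical forecasts also depend on an idealized plate motion and on an estimate of how well a track remembers its direction. All calculations are analytic.

The paper is arranged as follows. Section II specifies the flux and the motion of the pole. Section III derives the angular distribution of tracks. Section IV recovers the flux history, compares the precision with that of counting, and treats backgrounds and metallicity. We conclude in Section V, and estimate the size of the anisotropy in the Appendix.

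\section{Solar Neutrino \& Polar Wander Models}

Let $t$ be the time before the present and $\Phi(t)$ the annual mean $^8$B flux at the Earth. The shape of the neutrino spectrum does not evolve. For a sample that has retained tracks for a time $T$, we define
\begin{equation}
p(t)=\frac{\Phi(t)}{\int_0^T\Phi\,dt'},\qquad
\langle f\rangle=\int_0^T p(t)f(t)\,dt .
\end{equation}
The retention age $T$ may be shorter than the age of the rock, and we treat it as unknown. When a parametrization is needed we take
\begin{equation}
\Phi(t)=\Phi_0\,e^{-\gamma t},
\label{eq:flux}
\end{equation}
where the SSM doubling time gives $\gamma=0.815\,{\rm Gyr}^{-1}$.

To compare like with like, we adopt the counts of Ref.~\cite{TH} for 0.1 kg of sinjarite with 0.01 ppb of uranium, $T=1$ Gyr, and track lengths of 15--30 nm. For the high-metallicity (GS) solar model, the signal, the neutron background and their sum are
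\begin{equation}
S=1.17\times10^6,\quad B=0.46\times10^6,\quad N=S+B .
\label{eq:counts}
\end{equation}
The low-metallicity (AGSS) model gives $S=1.06\times10^6$. As a check, Eqs.~(\ref{eq:flux}) and (\ref{eq:counts}) give a signal-to-background ratio of 3.4 for the most recent 200 Myr, close to the value $\sim3.5$ found in Ref.~\cite{TH}.

Let $\mathbf n(t)$ be the unit vector along the Earth's spin axis, expressed in the frame of the rock. For a rock fixed to a continent this curve is the apparent polar wander path, which is measured from the magnetization of dated rocks elsewhere on the same continent \cite{Torsvik,Vaes}. The major continents have paths of order $90^\circ$ or longer over the last 0.5 Gyr \cite{Torsvik}. A plate turning about a fixed axis produces a circular path \cite{Gordon},
\begin{equation}
\mathbf n=(\sin\alpha\cos\phi,\ \sin\alpha\sin\phi,\ \cos\alpha),
\label{eq:circle}
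\end{equation}
where $\phi(t)$ increases strictly from $\phi(0)=0$. We write $\Theta=\phi(T)$.

Our benchmark is a great circle, $\alpha=90^\circ$, with $\phi=\omega t$ and $\Theta=120^\circ$--$180^\circ$ in 1 Gyr. We assume that the path is fixed by $n_p=20$ independent poles, evenly spaced in time. Each has an error $\sigma_p=3^\circ$ per coordinate, which includes its dating error and corresponds to a 95\% radius of $7^\circ$. Real paths have bends, and are much less well known before 0.5 Gyr. We therefore also give a formula for arbitrary paths, and results for poorer pole data.

\section{Rates per track direction}

We describe a track by its axis $\pm\mathbf u$, and do not need to tell head from tail. We make four assumptions.

(i) The sample has moved rigidly with its plate.

(ii) Tracks younger than $T$ are recorded with a time-independent response, and older tracks are absent.

(iii) The response has no preferred direction in the rock.

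(iv) The backgrounds are isotropic.

The last three also hold in the model of Ref.~\cite{TH}, which has no fading, an amorphous target, and neutrons produced in the mineral itself. A real crystal is anisotropic, but (iii) can be restored by averaging. If the response in the crystal frame is $\rho(\mathbf u,\mathbf s)$ for neutrino direction $\mathbf s$, a grain with orientation $R$ has response $\rho(R^{-1}\mathbf u,R^{-1}\mathbf s)$. A uniform average over $R$ is invariant under rotations, so it depends only on $\mathbf u\cdot\mathbf s$. One should thus use many grains, weighted to a uniform distribution of orientations. Randomizing the mounting of the pieces removes the anisotropy of the instrument in the same way.

By (iii), the number of tracks in any length window, per unit fluence and solid angle, is
\begin{equation}
\rho(\mathbf u\cdot\mathbf s)=\sum_{\ell\ \rm even}\frac{2\ell+1}{4\pi}\,\kappa_\ell\,P_\ell(\mathbf u\cdot\mathbf s),
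\end{equation}
where $P_\ell$ are Legendre polynomials. The numbers $\kappa_\ell$ contain the sample mass, cross sections, stopping, straggling and readout. We leave them arbitrary.

Next, we average over the direction of the Sun. If $\mathbf s$ runs uniformly around a cone of half-angle $\theta$ about an axis $\mathbf e$, the addition theorem gives
\begin{equation}
\overline{P_\ell(\mathbf u\cdot\mathbf s)}=P_\ell(\cos\theta)\,P_\ell(\mathbf u\cdot\mathbf e).
\label{eq:cone}
\end{equation}
The flux scales as the inverse square of the distance to the Sun. By Kepler's second law, the time spent per unit orbital longitude scales as its square. The fluence is therefore uniform in longitude for any eccentricity, and the annual average is Eq.~(\ref{eq:cone}) with $\theta=90^\circ$ about the normal to the orbit. In the rock frame, this normal circles $\mathbf n$ once a day at the obliquity $\epsilon$, and we apply Eq.~(\ref{eq:cone}) again. The same averaging is familiar from the theory of insolation \cite{Nadeau}. There is no day--night correction, since coherent scattering is blind to flavor.

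Integrating over time and adding the background, we obtain
\begin{align}
\frac{dN}{d\Omega}&=\frac{N}{4\pi}+\sum_{\ell=2,4,\dots}\frac{2\ell+1}{4\pi}A_\ell\,\big\langle P_\ell(\mathbf u\cdot\mathbf n)\big\rangle ,
\label{eq:master}\\
A_\ell&=S\,\frac{\kappa_\ell}{\kappa_0}\,P_\ell(0)\,P_\ell(\cos\epsilon),
\end{align}
with $S=\kappa_0\int_0^T\Phi\,dt$. We hold $\epsilon=23.44^\circ$ fixed for now. The quadrupole amplitude is
\begin{equation}
A_2=-qS,\qquad q=0.381\,\kappa_2/\kappa_0 .
\label{eq:q}
\end{equation}
For $q>0$, the tracks of each epoch favor the equatorial plane of that epoch.

Now let $Y$ be any spherical harmonic of even degree $\ell\ge2$. Multiplying Eq.~(\ref{eq:master}) by $Y(\mathbf u)$ and using the addition theorem gives the expectation value
\begin{equation}
{\rm E}\Big[\sum_{\rm tracks}Y(\mathbf u)\Big]=A_\ell\,\langle Y(\mathbf n)\rangle .
\label{eq:moment}
\end{equation}
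The background has dropped out, whatever its size and length spectrum. The response appears only through $A_\ell$, which is common to all harmonics of the same degree.

The value of $q$ affects the statistical error but not the relations we derive next. In the Appendix we estimate $q\simeq0.057$ when the vector joining the ends of a track is measured to 5 nm per coordinate. For the 15 nm resolution quoted in Ref.~\cite{TH}, we estimate $q\simeq0.014$.

\section{Results}

\subsection{Time variation from a single sample}

We first note what cannot be done without directions. The first term of Eq.~(\ref{eq:master}) depends on the flux only through $\kappa_0\int_0^T\Phi\,dt$. This remains true if the tracks are binned in length or vacancy number. Any change of history can then be absorbed in the overall efficiency of the sample. If each sample has its own unknown efficiency, the $^8$B counts carry no information on $\gamma$, however many samples are measured.

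For the path of Eq.~(\ref{eq:circle}), define
\begin{equation}
M_\ell=\sum_{\rm tracks}P_\ell(u_z),\qquad
C_\ell=\sum_{\rm tracks}(u_x+iu_y)^\ell .
\end{equation}
Both summands are harmonics of degree $\ell$. Equation~(\ref{eq:moment}) gives ${\rm E}[M_\ell]=A_\ell P_\ell(\cos\alpha)$ and ${\rm E}[C_\ell]=A_\ell\sin^\ell\!\alpha\,\langle e^{i\ell\phi}\rangle$. Whenever $A_\ell P_\ell(\cos\alpha)\ne0$, it follows that
\begin{equation}
z_\ell\equiv\langle e^{i\ell\phi}\rangle
=\frac{P_\ell(\cos\alpha)}{\sin^\ell\!\alpha}\,
\frac{{\rm E}[C_\ell]}{{\rm E}[M_\ell]} .
\label{eq:ratio}
\end{equation}
This is our central result. The right side contains only the measured directions and the geometry of the path. The left side is a Fourier coefficient of the flux history.

If $\Theta\le\pi$, each value of $2\phi$ on the circle belongs to one epoch. A distribution on the circle is determined by its Fourier coefficients. Hence, if Eq.~(\ref{eq:ratio}) applies for every even $\ell$, one sample determines the entire function $p(t)$. In practice straggling suppresses the higher multipoles, and from here on we use only $z\equiv z_2$. For a great circle it is estimated by $-C_2/(2M_2)$.

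The quadrupole is already sufficient for Eq.~(\ref{eq:flux}): \emph{among all real $\gamma$ and all $T>0$ with $\phi(T)\le\pi$, the complex number $z$ determines $\gamma$ and $T$ uniquely}. The speed of the pole need not be constant.

To prove this, we use a sign argument from the theory of Tchebycheff systems \cite{Karlin}. Suppose that two different pairs $(\gamma_1,T_1)$ and $(\gamma_2,T_2)$, with $T_1\le T_2$, give the same $z$. Let $f=p_1-p_2$, with $p_1=0$ beyond $T_1$. On $[0,T_1]$ the ratio $p_1/p_2$ is an exponential, and so is monotonic. On $(T_1,T_2]$ we have $f<0$. The set where $f>0$ is therefore an interval, with endpoints $t_a$ and $t_b$. It has positive length, because $f$ integrates to zero and does not vanish identically. With $\phi_{a,b}=\phi(t_{a,b})$, consider
\begin{align}
h(t)&=2\sin(\phi-\phi_a)\sin(\phi_b-\phi)\nonumber\\
&=\cos(2\phi-\phi_a-\phi_b)-\cos(\phi_b-\phi_a).
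\end{align}
Since $0\le\phi\le\pi$, the first form shows that $h>0$ inside the interval and $h\le0$ outside it. Thus $\int hf\,dt>0$. The second form shows that $h$ is a linear combination of $1$, $\cos2\phi$ and $\sin2\phi$. Equal normalizations and equal $z$ then give $\int hf\,dt=0$. This contradiction proves the claim.

For uniform motion the relation is explicit,
\begin{equation}
z=\frac{\gamma}{\gamma-2i\omega}\,
\frac{1-e^{-\gamma T+2i\Theta}}{1-e^{-\gamma T}} .
\label{eq:z}
\end{equation}
A half turn, $\Theta=\pi$, shows the effect most clearly. A constant flux gives $z=0$, while the SSM with $T=1$ Gyr gives $|z|=0.129$. The recent, brighter Sun leaves more tracks about the recent pole.

\subsection{Sensitivity to the growth rate}

We begin with the Poisson error for an arbitrary path. Let $\Pi(\mathbf u)=(3\mathbf u\mathbf u^{\rm T}-1)/2$ and $Q=\sum_{\rm tracks}\Pi(\mathbf u)$. On symmetric traceless tensors we use the inner product $(X,X')=\frac23{\rm tr}(XX')$. Equation~(\ref{eq:moment}) reads
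\begin{equation}
{\rm E}[Q]=-qS\,\langle\Pi(\mathbf n)\rangle .
\end{equation}
For isotropic $\mathbf u$, the mean of $(X,\Pi(\mathbf u))^2$ is $(X,X)/5$. The five orthonormal components of $Q$ are therefore uncorrelated and have variance $N/5$, up to relative corrections of order $qS/N$.

The derivatives of ${\rm E}[Q]$ with respect to the unknown amplitude and to $T$ span the plane of $\langle\Pi\rangle$ and $\Pi(\mathbf n(T))$. The derivative with respect to $\gamma$ is $qS\langle t\,\Pi\rangle$, up to a term in that plane. Marginalizing over the amplitude and $T$ projects the plane out, so
\begin{equation}
\sigma_\gamma^{\rm stat}=\frac{\sqrt{N/5}}{qS\,d},
\label{eq:general}
\end{equation}
where $d$ is the distance of $\langle t\,\Pi\rangle$ from the plane. The growth rate is locally measurable on any path with $d>0$, and $d$ can be computed from paleomagnetic data before a sample is collected.

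We now evaluate the errors for the benchmark path. We linearize about a constant flux, which is the hypothesis to be rejected. Put $\psi=2\phi-\Theta$ and $\zeta=e^{-i\Theta}z=\langle e^{i\psi}\rangle$, with $\Theta$ held at its nominal value. At $\gamma=0$, $\psi$ is uniform on $[-\Theta,\Theta]$ and $\zeta=j_0$. Here $j_0$ and $j_1$ are spherical Bessel functions of argument $\Theta$. Using $\langle\psi\sin\psi\rangle=\Theta j_1$, the first-order variation is
\begin{equation}
\delta\zeta=-\frac i2\,j_1\,\gamma T+\Theta\,(ij_0-j_1)\frac{\delta T}{T}.
\end{equation}
Eliminating the unknown age gives
\begin{equation}
\gamma T=-\frac{2}{j_1}\left({\rm Im}\,\delta\zeta+r\,{\rm Re}\,\delta\zeta\right),
\qquad r=\frac{j_0}{j_1}.
\label{eq:est}
\end{equation}

The real and imaginary parts of $C_2$ each have variance $4N/15$. The sum $M_2$ has variance $N/5$ and mean $qS/2$, and the three are uncorrelated. The variance of ${\rm Im}\,\zeta$ is therefore $4N/(15q^2S^2)$, and that of ${\rm Re}\,\zeta$ is larger by a factor $1+3j_0^2$.

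Errors in the pole position across the path affect $z$ only at second order. An error $\delta\phi(t)$ along the path gives $\delta\zeta=2i\langle e^{i\psi}\delta\phi\rangle$, so that
\begin{equation}
\delta(\gamma T)=-\frac4{j_1}\big\langle(\cos\psi-r\sin\psi)\,\delta\phi\big\rangle .
\label{eq:pole}
\end{equation}
We take $\delta\phi$ to be independent in each of $n_p\gg1$ equal intervals, and use $\langle\cos2\psi\rangle=j_0(2\Theta)$. Adding the two sources of error,
\begin{equation}
(\sigma_\gamma T)^2=a^2\,\frac{N}{q^2S^2}+b^2\,\frac{\sigma_p^2}{n_p},
\label{eq:error}
\end{equation}
where
\begin{align}
a^2&=\frac{16}{15j_1^2}\left[1+r^2(1+3j_0^2)\right],\\
b^2&=\frac{8}{j_1^2}\left[1+r^2+(1-r^2)\,j_0(2\Theta)\right].
\end{align}

\begin{table}[t]
\begin{tabular}{cccccc}
\hline
$\Theta$ & $a$ & $b$ & Pole error & \multicolumn{2}{c}{Total error $\sigma_\gamma$}\\
 & & & & $q=0.057$ & $q=0.014$\\
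\hline
$60^\circ$ & 15.7 & 21.3 & 0.25 & 0.39 & 1.25\\
$90^\circ$ & 6.48 & 13.0 & 0.15 & 0.20 & 0.53\\
$120^\circ$ & 3.64 & 8.89 & 0.10 & 0.13 & 0.30\\
$150^\circ$ & 2.86 & 7.33 & 0.09 & 0.10 & 0.24\\
$180^\circ$ & 3.24 & 8.89 & 0.10 & 0.12 & 0.27\\
\hline
\end{tabular}
\caption{Error on the growth rate in Gyr$^{-1}$ from one 0.1 kg sample with $T=1$ Gyr, from Eq.~(\ref{eq:error}). The age, efficiency and background are all unknown. We take $\sigma_p=3^\circ$ and $n_p=20$.}
\label{tab:main}
\end{table}

Our main forecasts are listed in Table~\ref{tab:main}. For $\Theta=120^\circ$--$180^\circ$ and $q=0.057$, one sample separates the SSM from a constant flux at $6$--$8\sigma$. With poorer pole data, $\sigma_p=5^\circ$ and $n_p=10$, the error becomes $0.21$--$0.25\,{\rm Gyr}^{-1}$.

Reference~\cite{TH} does not quote an error on $\gamma$, so we derive one for its design. Take five samples with $T_j=0.2,0.4,\dots,1$ Gyr. We grant them exact background subtraction and neglect Poisson noise. To first order,
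\begin{equation}
\ln(S_j/T_j)={\rm const}-\gamma T_j/2 .
\end{equation}
If the age and the relative efficiency of each sample have a combined fractional error $\eta$, a straight-line fit gives
\begin{equation}
\sigma_\gamma^{\rm count}=\frac{2\eta}{\sqrt{\sum_j(T_j-\bar T)^2}}=3.2\,\eta\ {\rm Gyr}^{-1}.
\label{eq:count}
\end{equation}
With identical efficiencies, this is $0.32\,{\rm Gyr}^{-1}$ for the 10\% ages of Ref.~\cite{TH}. It is $0.16\,{\rm Gyr}^{-1}$ for the 5\% ages of Refs.~\cite{Baum21b,Fung,Hedges}. One oriented sample with $q=0.057$ improves on both. It improves on the first as long as $q\gtrsim0.013$.

Five oriented samples with independent pole errors divide the entries of Table~\ref{tab:main} by $\sqrt5$. With the same total mass as the counting design, they give $\sigma_\gamma\simeq0.05\,{\rm Gyr}^{-1}$ for $q=0.057$, a gain of a factor of three to six. For $q=0.014$ they give $0.11$--$0.14\,{\rm Gyr}^{-1}$.

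Counting would match one oriented sample if $\eta$ could be brought to 3--4\%. It would also improve, to $1.35\,\eta\ {\rm Gyr}^{-1}$, if an exact absolute calibration tied the fit to the present flux. Both are demanding, because the window lies on the steep tail of the recoil spectrum. As the Appendix shows, a 3\% change in the track length scale changes the number of Ca and Cl tracks by about 11\%. Such a change has no effect on Eq.~(\ref{eq:ratio}).

Three systematic effects should be kept in mind. First, correlated pole errors do not average down. By Eq.~(\ref{eq:pole}), a constant offset along the path, or an equivalent error in orienting the core, shifts $\gamma T$ by $4r$ per radian. This is at most 0.07 per degree on our benchmark paths, and vanishes at $\Theta=\pi$. For the least favorable shape of $\delta\phi(t)$, the Cauchy--Schwarz inequality limits the shift to $b$ times its rms value, or 0.16 per degree.

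Second, a drifting obliquity multiplies $p(t)$ by $P_2(\cos\epsilon(t))$, which changes by 2.5\% per degree. The tidal drift can be modeled \cite{Farhat}, and each degree per Gyr left uncorrected biases $\gamma$ by $0.025\,{\rm Gyr}^{-1}$.

Third, gradual fading of old tracks violates assumption (ii) and imitates a rising flux. It does so for counting as well, and must be bounded independently.

\subsection{Sensitivity to backgrounds and metallicity model}

An isotropic background enters Eq.~(\ref{eq:error}) only through $N$. For $q=0.057$ and $\Theta=120^\circ$--$180^\circ$, a $3\sigma$ measurement of the growth survives up to $N\simeq2\times10^7$. The neutron background can thus be about 40 times larger than in Eq.~(\ref{eq:counts}). This corresponds to 0.4 ppb of uranium, an order of magnitude above the limit of Ref.~\cite{TH}, and no model of the neutron spectrum is needed.

Like Ref.~\cite{TH}, we have used a sharp length window, and have left out the recoils from $\alpha$ decay. Complete decay chains are usually assumed to be vetoed by their shape. The isolated $^{234}$Th recoils cannot be, and there are about $10^8$ of them in our sample \cite{Drukier,Fung}. With coarse resolution they spread into the window \cite{Baum21b}. They are isotropic, so they add noise but no bias. For $q=0.057$, the $3\sigma$ measurement tolerates a leakage of 20\%. If all of them leak in, $\sigma_\gamma$ rises to about $0.5\,{\rm Gyr}^{-1}$ and the growth is lost, although $M_2$ still reveals the solar signal at $7\sigma$. The 15 nm forecasts therefore require these recoils to be rejected by other means.

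Assumption (iv) could fail if neutrons enter from an inhomogeneous host rock, or if the sample has been strained. Suppose the background adds a tensor of norm $q_BB$ to $Q$. By the projection leading to Eq.~(\ref{eq:general}), it shifts $\gamma$ by at most $\sqrt5\,q_BB/\sqrt N$ times the statistical error. Keeping this factor below one requires $q_B\lesssim10^{-3}$ for Eq.~(\ref{eq:counts}), and $q_B\lesssim10^{-4}$ at 0.4 ppb. The sample offers two checks. Long tracks are dominated by neutrons and should be isotropic. Also, $Q$ has five components and the fit has three parameters, which leaves two null tests.

Finally, we turn to the metallicity. This is a question about the absolute flux, so here we assume a known response and age, as Ref.~\cite{TH} does. On a great circle $M_2$ measures $S$ for any flux history, with
\begin{equation}
\frac{\sigma_S}{S}=\frac{2\sqrt{N/5}}{qS}=1.7\%
\end{equation}
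for $q=0.057$. The GS and AGSS predictions are then $5.5\sigma$ apart with no information on the background. The counts of Ref.~\cite{TH} are $2.2\sigma$ apart with a background known to 10\%. Counting is the stronger test if the background is known to 1\%, or if $q$ is as low as 0.014. With either method, the interpretation is limited by the 12\% theoretical error on the SSM flux \cite{Vinyoles}.

\section{Conclusions}

We have shown that the directions of solar neutrino tracks record when the tracks were made. For a circular polar wander path, Eq.~(\ref{eq:ratio}) gives Fourier coefficients of the $^8$B flux history from one sample, independently of the response and of any isotropic background. If the pole has moved by no more than half a turn, the lowest coefficient fixes both the growth rate and the retention age. Under the same lack of calibration, the counts contain no information on the growth rate.

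With the track yields of Ref.~\cite{TH} and our benchmark anisotropy, one 0.1 kg sample would establish the rise of the flux at $6$--$8\sigma$. A comparison of counts in five samples with 10\% ages gives $2.6\sigma$. Five oriented samples would measure the growth rate to about 6\%.

These gains require an oriented, undeformed core and a readout of track axes. Damage tracks of single ions are being reconstructed in diamond \cite{Ang}, but nanometer readout of 0.1 kg has not been demonstrated for any method. We used sinjarite for comparison with Ref.~\cite{TH}, although soft minerals may not survive deep burial undeformed \cite{Fung}. Our formulas apply to any mineral once $S$, $N$ and $q$ are supplied. The next steps are to measure $q$ with keV ion beams and to evaluate Eq.~(\ref{eq:general}) on the polar wander paths of candidate sites.

\appendix*
\section{Size of the Anisotropy}

Here we estimate $\kappa_2/\kappa_0$. By Eq.~(\ref{eq:cone}), independent axially symmetric deflections multiply the mean of $P_2$. We therefore write $\kappa_2/\kappa_0\simeq k\,D_cD_r$, with factors for the scattering kinematics, the collisions of the recoil, and the readout. Each is calculated in a simple model. Their product neglects correlations with the length cut, and is an estimate only.

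First, we consider the kinematics. For $E_\nu\ll m_N$, a nucleus of mass $m_N$ recoiling at angle $\vartheta$ has
\begin{equation}
w\equiv\cos^2\vartheta=\frac{m_NE_R}{2E_\nu^2},\qquad
\frac{d\sigma}{dw}\propto E_\nu^2(1-w),
\end{equation}
where we set the form factor to one. Above a threshold $w_0$, the mean of $P_2$ is
\begin{equation}
\frac{\int_{w_0}^1(1-w)\frac{3w-1}{2}\,dw}{\int_{w_0}^1(1-w)\,dw}=w_0 .
\end{equation}
The full population thus has no quadrupole, and the length threshold creates one.

We approximate the $^8$B spectrum by $30v^2(1-v)^2$ with $v=E_\nu/E_0$, where $E_0=13.5$ MeV reproduces the mean energy. For a threshold $E_{\rm th}$, let $y^2=m_NE_{\rm th}/(2E_0^2)$, so that $w_0=y^2/v^2$. The fraction of recoils above threshold and their mean $P_2$ are
\begin{align}
F(y)&=105\int_y^1(v^2-y^2)^2(1-v)^2dv\nonumber\\
&=14(1-y)^5-21(1-y)^6+8(1-y)^7,\\
k(y)&=\frac{105\,y^2}{F(y)}\int_y^1\Big(v-\frac{y^2}{v}\Big)^2(1-v)^2dv .
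\end{align}
These give $(F,k)=(0.114,0.51)$ at $y=0.55$ and $(0.070,0.57)$ at $y=0.60$.

We fix $y$ from the counts. The total cross section is $G_F^2Q_W^2E_\nu^2/4\pi$, where $Q_W$ is the weak charge. With $\Phi_0=5.09\times10^6\,{\rm cm^{-2}\,s^{-1}}$ \cite{TH} and Eq.~(\ref{eq:flux}), our sample contains $9.8\times10^6$ Ca and Cl recoils and $1.15\times10^6$ O recoils. The Ca and Cl tracks end near 30 nm \cite{TH}, so for them the window acts as a threshold.

For a range $x\propto E_R^{2/3}$, the window spans a factor $2^{3/4}$ in $y$. The maximum of $F(y)-F(2^{3/4}y)$ is just under 0.38, so O contributes at most $4.4\times10^5$ tracks. This leaves between $7.3\times10^5$ and $1.17\times10^6$ Ca and Cl tracks, or $y=0.545$--$0.595$. Counting the O tracks as isotropic, the window average of $k$ is between 0.35 and 0.50. We adopt 0.35. At $y=0.55$ we also find $d\ln F/d\ln x=-3.7$, the slope used in Section IV.

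Next, we consider the collisions, using the moment equations of range theory \cite{WSS}. We take equal masses and $d\sigma\propto E^{-2m}\tau^{-1-m}d\tau$, where $\tau$ is the fractional energy loss. The cosine of the deflection is $\sqrt{1-\tau}$. Let $\mathbf x$ be the displacement from start to rest, and let $H_\ell(E)$ be the mean of $x^2P_\ell$, with the angle measured from the initial direction.

An initial step $ds$ adds $2R_p\,ds$ to both $H_0$ and $H_2$, where $R_p$ is the mean projected range. The scaling of the cross section implies $H_\ell\propto E^{4m}$. For a target of number density $n_t$ and $\ell=0,2$, it follows that
\begin{equation}
2R_p=H_\ell\,n_t\!\int d\sigma\left[1-(1-\tau)^{4m}P_\ell(\sqrt{1-\tau})\right].
\end{equation}
We take the length-weighted mean $D_c=H_2/H_0$, which is
\begin{equation}
D_c=\frac{2I(4m)}{3I(4m+1)-I(4m)},
\end{equation}
where
\begin{align}
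I(\nu)&=m\int_0^1\frac{1-(1-\tau)^\nu}{\tau^{1+m}}\,d\tau\nonumber\\
&=\frac{\Gamma(1-m)\Gamma(\nu+1)}{\Gamma(\nu+1-m)}-1 .
\end{align}
This gives $D_c=0.60$ for $m=1/3$, appropriate to keV recoils, and 0.68 for $m=1/2$. We adopt 0.60. The lighter O and H atoms deflect Ca and Cl less than we have assumed. On the other hand, secondary cascades make the damage rounder \cite{Hedges}, which we have not included.

Last, we consider the readout. Let each component of $\mathbf x$ have a Gaussian error $\sigma_x$. The mean of $P_2$ about the true axis is one minus three times the mean square of one transverse component of $\mathbf u$. We write the inverse square of the measured length $L$ as $\int_0^\infty e^{-\lambda L^2}d\lambda$, do the Gaussian integrals, and substitute $v=(1+2\lambda\sigma_x^2)^{-1/2}$. The result is
\begin{equation}
D_r=1-3\int_0^1v^2\exp\left[-\frac{x^2(1-v^2)}{2\sigma_x^2}\right]dv .
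\end{equation}
For the shortest tracks in the window, $x=15$ nm, this is 0.71 at $\sigma_x=5$ nm and 0.17 at $\sigma_x=15$ nm. Equation~(\ref{eq:q}) then gives $q\simeq0.057$ and $0.014$.

\end{document}
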